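\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}
\title{\bf Exact Storage Capacity and Optimal Delay Strengths
of Recurrent Neural Networks with Delay Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\mbox{}\hrulefill
\begin{flushleft}{\bf Abstract}\end{flushleft}

Delayed synapses enlarge the sequence memory of a recurrent network with
correlation learning. For $L$ delay steps of equal strength, the accepted
storage capacity is $0.195L$ at large $L$. This value was obtained
numerically from the Yanai-Kim theory. In this paper, we prove the exact
macrodynamical equations for binary patterns, sign neurons and arbitrary
delay strengths. They show that the Yanai-Kim theory omits part of the
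cross-talk correlation when $L\ge2$. We solve the steady state in closed
form for every $L$ and prove that the dynamics converges to it up to the
critical load. The correct proportion constant is $0.1865$. We then maximize
the capacity over all real delay strengths. The optimal strengths are
explicit for every $L$, and their proportion constant is $0.1903$, so no
choice of strengths reaches $0.195$. Finally, $K$ suitably spaced delay
steps give the capacity $(2/\pi-o(1))K$, which is the best possible with $K$
positive strengths.

\vspace{5mm}
\noindent{\it Key words}: sequential associative memory, delay, storage
capacity, state evolution, reflection coefficients

\noindent\mbox{}\hrulefill

\section{Introduction}
An associative memory holds its patterns either as fixed points or as a
sequence through which the state moves. In both cases the basic quantity is
the storage capacity, the largest number of patterns per neuron that can be
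recalled. With correlation learning, the methods of statistical physics give
$0.138$ for fixed points (Hopfield, 1982; Amit et al., 1985) and $0.269$ for
sequences (Amari, 1988; D\"uring et al., 1998). For sequences, the
statistical neurodynamics (Amari \& Maginu, 1988) agrees with the
path-integral solution (Kawamura \& Okada, 2002). The path-integral method
has recently been extended to higher-order interactions (Mishima et al.,
2026) and to general couplings between patterns (Aguilera \& De Martino,
2026). These models have no delay elements.

A network with delay elements (Fukushima, 1973) can use several past states
to determine the next one. Herz et al.\ (1991) treated the storage of cycles
with delays by equilibrium methods. For one long sequence, Yanai and Kim
(1993) derived macrodynamical equations by the statistical neurodynamics.
Miyoshi, Yanai and Okada (2002) reduced the steady state of these equations
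to an integral. By numerical solution they found $\alpha_C=0.195L$ for a
large length of delay $L$. The analysis of synaptic pruning by Miyoshi and
Okada (2004) rests on the same equations. To our knowledge, the equations and
the constant have been neither proved nor revised since, and the best delay
strengths have not been determined.

In this paper, we first prove the exact macrodynamical equations
(Theorem~\ref{th:dyn}) and identify the terms missing from the Yanai-Kim
theory. We then obtain the capacity for equal strengths and every $L$
(Theorem~\ref{th:flat}). Its proportion constant is $0.1865$. Next, we find
the largest capacity over all real strengths, again for every $L$
(Theorem~\ref{th:opt}). Its proportion constant is $0.1903$. Last, we fix the
number of delay steps in use and allow them to be spread out. This raises the
capacity per step to $2/\pi$ (Theorem~\ref{th:sparse}). As in the earlier
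theory, the number of neurons tends to infinity before the time does.

\section{Model of the network with delay elements}
We use the model of Miyoshi et al.\ (2002). There are $N$ neurons, each
followed by $L-1$ delay elements, and they are updated synchronously by
\begin{equation}
x_i^{t+1}=\sgn(u_i^t),\qquad
u_i^t=\sum_{l=0}^{L-1}\sum_{j=1}^N J_{ij}^l x_j^{t-l},
\end{equation}
where $\sgn(0)=1$. The weights are
\begin{equation}
J_{ij}^l=\frac{c_l}{N}\sum_{\mu=1}^{P}\xi_i^{\mu+1+l}\xi_j^\mu,\qquad
P=\lfloor\alpha N\rfloor .
\end{equation}
The $\xi_i^\mu$ are independent and uniform on $\{-1,1\}$, and pattern
indices are read modulo $P$. The loading rate is $\alpha>0$. The delay
strengths $c_0,\dots,c_{L-1}$ are real and not all zero, and $c_l=0$ for
$l\ge L$.

The states at times $-L<t\le0$ are preset to $x_i^t=\xi_i^t\eta_i^t$. Here
the $\eta_i^t$ are signs with mean $m_t$, independent of each other and of
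the patterns. The case where all these $m_t$ equal $1$ is called {\it the
optimum initial condition}. Recall is measured by the overlap
$m_\mu^t=N^{-1}\sum_i\xi_i^\mu x_i^t$.

\section{Exact dynamics of macroscopic order parameters and discussion}
Let $M(y)=\mathrm{erf}(y/\sqrt2)$, so that $M'(y)=\sqrt{2/\pi}\,e^{-y^2/2}$.
Put $U_t=0$ for $t\le0$, and define successively, for $t\ge0$ and $j\ge0$,
\begin{gather}
h_{t,j}=c_j+\sum_{l=0}^{j-1}c_l\,U_{t-l}\,h_{t-l-1,\,j-l-1},\label{eq:h}\\
\sigma_t^2=\alpha\sum_{j\ge0}h_{t,j}^2,\qquad
s_t=\sum_{l=0}^{L-1}c_lm_{t-l},\qquad y_t=\frac{s_t}{\sigma_t},\label{eq:sig}\\
m_{t+1}=M(y_t),\qquad U_{t+1}=\frac{M'(y_t)}{\sigma_t}.\label{eq:m}
\end{gather}
Terms containing $U_r$ with $r\le0$ are absent, and $h_{t,j}=0$ for
$j\ge t+L$. If $c_l$ is the first nonzero strength, then $h_{t,l}=c_l$.
Hence $\sigma_t$ is bounded away from zero.

\begin{theorem}\label{th:dyn}
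For every $L$, $\alpha$, $(c_l)$ and every fixed $t$, the overlap $m_t^t$
converges in probability to $m_t$ as $N\to\infty$.
\end{theorem}

The proof is given in Appendix~A. To interpret the equations, let
$\varepsilon_t$ be independent centered variables of variance $\alpha$, and
consider the autoregressive process
\begin{equation}
n_t=\varepsilon_t+U_tz_{t-1},\qquad z_t=\sum_l c_ln_{t-l}.\label{eq:ar}
\end{equation}
Then $z_t=\sum_jh_{t,j}\varepsilon_{t-j}$, and its variance is the cross-talk
variance $\sigma_t^2$. The variable $n_t$ represents the small overlaps
$m_\mu^t$ along a diagonal $\mu-t=\mbox{const}\ne0$.

Write $v_{t,t'}=\E[n_tn_{t'}]$. For $t'\le t$ we have
$v_{t+1,t'}=U_{t+1}\sum_lc_lv_{t-l,t'}$, and
$v_{t+1,t+1}=\alpha+U_{t+1}^2\sigma_t^2$. One time step therefore costs
${\cal O}(L^2)$ operations, compared with the ${\cal O}(L^4)$ quoted for the
Yanai-Kim theory.

A recursion of the form (\ref{eq:ar}) is also the starting point of Miyoshi
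et al.\ (2002). The difference arises when its covariance is evaluated.
Multiplying out eqn (\ref{eq:ar}) gives
\begin{align}
v_{t,t'}={}&\alpha\delta_{t,t'}
+U_tU_{t'}\sum_{k,k'}c_kc_{k'}v_{t-k-1,\,t'-k'-1}\nonumber\\
&+\alpha\left(U_{t'}h_{t'-1,\,t'-t-1}+U_th_{t-1,\,t-t'-1}\right),\label{eq:v}
\end{align}
where $h_{t,j}=0$ for $j<0$. The Yanai-Kim equation, in the form given by
Miyoshi et al.\ (2002), is eqn (\ref{eq:v}) with $h_{t,j}$ replaced by $c_j$.
It keeps the direct effect of $\varepsilon_t$ on a later $n_{t'}$ in the last
line, but drops the effect that passes through intermediate times.

For $L=1$ this does not matter, since only $v_{t,t}$ enters $\sigma_t^2$. For
$L=2$ and $c_0=c_1=1$, the exact value of $v_{2,0}$ is $\alpha U_2(1+U_1)$,
whereas the Yanai-Kim value is $\alpha U_2$. The two theories agree on
$\sigma_0,\sigma_1,\sigma_2$, but the exact $\sigma_3^2$ is larger by
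$2\alpha U_1U_2^2U_3>0$. From the optimum initial condition, the Yanai-Kim
value of $m_4$ is thus already different from the limit of the true overlap.

\section{Steady state analysis by monotone iteration and discussion}
The {\it storage capacity} $\alpha_C$ is the supremum of the loading rates
for which $m_t$, started from the optimum initial condition, converges to a
positive limit. We put $\alpha_C=0$ if there is no such rate. A positive
limit requires $\sum_lc_l>0$, because $s_t=y_t\sigma_t$ and $\sigma_t$ is
bounded away from zero. A common positive factor in the $c_l$ does not affect
the network. From now on we therefore assume $\sum_lc_l=1$.

For $y>0$, let
\begin{equation}
g(y)=yM'(y),\qquad
\gamma(y)=\frac{g(y)}{M(y)}
=\left(\int_0^1e^{y^2(1-x^2)/2}dx\right)^{-1}.\label{eq:gamma}
\end{equation}
The function $g$ increases on $(0,1]$ and decreases on $[1,\infty)$, and
$\gamma$ decreases from $1$ to $0$. We shall use
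\begin{equation}
M-g=\int_0^yv^2M'(v)\,dv,\qquad 1-\gamma\le\frac{y^2}{3},\qquad
y\frac{d\gamma}{dy}=-\gamma\,(y^2-1+\gamma).\label{eq:facts}
\end{equation}
The inequality holds because $1-\gamma$ is the mean of $v^2$ under a
decreasing density on $[0,y]$.

When $U_t$ is a constant $U$, eqn (\ref{eq:h}) is solved by the coefficients
$h_j(U)$ of the power series
\begin{equation}
\sum_{j\ge0}h_j(U)\zeta^{j+1}=\frac{C(\zeta)}{1-UC(\zeta)},\qquad
C(\zeta)=\sum_lc_l\zeta^{l+1}.
\end{equation}
Define
\begin{equation}
H(U)=\sum_jh_j(U)^2,\qquad A(y)=\frac{M(y)^2}{y^2H(\gamma(y))},\label{eq:A}
\end{equation}
with $A=0$ where $H=\infty$. The next lemma connects the steady state
equation $\alpha=A(y)$ with the dynamics.

\begin{lemma}\label{lem:mono}
(i) For all real strengths, $\alpha_C\le\sup_{y>0}A(y)$.

(ii) Suppose that all $c_l\ge0$, and let $\alpha_1=\max_{y\ge1}A(y)$. If
$\alpha\le\alpha_1$, then $m_t$ decreases to $M(y)$, where $y\ge1$ is the
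largest solution of $A(y)=\alpha$. If $\alpha>\alpha_1$, then
$m_t<M(1)\simeq0.683$ for some $t$.
\end{lemma}

\begin{proof}
(i) Suppose that $m_t\to m>0$. The $y_t$ are bounded, so they converge to
some $y>0$ with $m=M(y)$. Then $\sigma_t\to m/y$ and $U_t\to\gamma(y)$, and
$h_{t,j}\to h_j(\gamma(y))$ for each $j$. Fatou's lemma gives
$\alpha H(\gamma(y))\le m^2/y^2$, that is, $\alpha\le A(y)$.

(ii) Since $|C|\le1$ on the unit disc, $H$ is finite and continuous on
$[0,1)$. Also $H\ge\sum c_l^2\ge1/L$. Thus $A$ is continuous and tends to
zero as $y\to\infty$.

We divide the noise coefficients by the signal. Put
$\kappa^t_j=h_{t,j}/s_t$ for $t\ge0$ and $\kappa^t=0$ for $t<0$. Then
$y_t=(\alpha\sum_j(\kappa_j^t)^2)^{-1/2}$. With the conventions $y_t=\infty$
for $t<0$, $M(\infty)=1$ and $g(\infty)=0$, eqns (\ref{eq:h})--(\ref{eq:m})
become
\begin{equation}
\kappa_j^t=\frac{c_j+\sum_{l<j}c_l\,g(y_{t-l-1})\,\kappa^{t-l-1}_{j-l-1}}
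{\sum_lc_l\,M(y_{t-l-1})}.\label{eq:kappa}
\end{equation}
Increasing the entries of a nonnegative sequence $\kappa$ lowers its $y$.
This lowers $M(y)$ and, in the region $y\ge1$, raises $g(y)$. In that region
the right side of eqn (\ref{eq:kappa}) is therefore nondecreasing in
$\kappa^{t-1},\dots,\kappa^{t-L}$.

Suppose that $y_t\ge1$ for all $t$. The iteration starts from zero, so
$\kappa^t\ge\kappa^{t-1}$ by induction. By monotone convergence, $y_t$
decreases to some $y\ge1$, and $\kappa^t$ converges in $\ell^2$ to
$h(\gamma(y))/M(y)$. Hence $A(y)=\alpha$. This proves the assertion for
$\alpha>\alpha_1$.

If $\alpha\le\alpha_1$, there is a largest solution $\hat y\ge1$ of
$A(\hat y)=\alpha$. The sequence $\hat\kappa=h(\gamma(\hat y))/M(\hat y)$ is
a fixed point of eqn (\ref{eq:kappa}). By induction $\kappa^t\le\hat\kappa$,
so $y_t\ge\hat y$ for all $t$. By the preceding paragraph, $y_t$ decreases
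to a solution, which must be $\hat y$.
\end{proof}

For equal strengths, $H$ can be summed exactly.

\begin{theorem}\label{th:flat}
If all $L$ strengths are equal, then
\begin{equation}
\alpha_C(L)=\max_{y>0}\frac{\bigl(M(y)-g(y)\bigr)\bigl(LM(y)+g(y)\bigr)}{y^2}.
\label{eq:cap}
\end{equation}
For $\alpha\le\alpha_C(L)$ the overlap decreases to a limit larger than
$M(1)$. For $\alpha>\alpha_C(L)$ it falls below $M(1)$ and has no positive
limit. Moreover,
\begin{equation}
a_0L<\alpha_C(L)\le a_0(L-1)+\alpha_C(1),\qquad
a_0=\max_{y>0}\frac{M(M-g)}{y^2}\simeq0.1865 .\label{eq:a0}
\end{equation}
\end{theorem}

\begin{proof}
Let $S_n$ be a sum of $n$ independent variables uniform on $\{1,\dots,L\}$,
and let $S'_n$ be an independent copy. Since $c_l=1/L$, we have
$h_j(U)=\sum_{a\ge1}U^{a-1}\Pr[S_a=j+1]$. Thus
\[
H(U)=\sum_{a,b\ge1}U^{a+b-2}\Pr[S_a=S_b'].
\]
Replacing each summand $X$ of $S'_b$ by $L+1-X$ shows that
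$\Pr[S_a=S'_b]=\Pr[S_{a+b}=b(L+1)]$. As $n\le S_n\le nL$, every multiple of
$L+1$ that $S_n$ can equal is $b(L+1)$ with $1\le b\le n-1$. Therefore
$H(U)=\sum_{n\ge2}p_nU^{n-2}$, where $p_n$ is the probability that $L+1$
divides $S_n$. From $p_1=0$ and $p_{n+1}=(1-p_n)/L$ we get
$p_n=(1-(-1/L)^{n-1})/(L+1)$. Summation gives
\begin{equation}
H(U)=\frac{1}{(1-U)(L+U)}.\label{eq:Hflat}
\end{equation}
So $A$ is the function maximized in eqn (\ref{eq:cap}).

For $y\le1$ we have $g'\ge0$ and $\gamma\ge e^{-1/2}$. By eqn
(\ref{eq:facts}),
\[
y\frac{d\ln A}{dy}=\frac{y^2\gamma}{1-\gamma}+\frac{Lg+yg'}{LM+g}-2
\ge3\gamma+\frac{\gamma}{2}-2>0 .
\]
The maximum of $A$ is thus attained at some $y>1$, and Lemma~\ref{lem:mono}
gives the first three assertions. The bounds (\ref{eq:a0}) follow from
$A=(L+\gamma)M(M-g)/y^2$. The constant is evaluated in Appendix~B.
\end{proof}

In the normalization $c_l=1$ of Miyoshi et al.\ (2002), eqn (\ref{eq:Hflat})
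reads
\begin{equation}
\sigma^2=\frac{\alpha L}{(1-LU)(1+U)} .
\end{equation}
This replaces their integral formula. For $L=1$ it is the known relation
$\sigma^2=\alpha/(1-U^2)$, which gives $\alpha_C(1)\simeq0.269$. Eqn
(\ref{eq:a0}) then determines $\alpha_C(L)$ to within $0.083$ for every $L$,
and it shows that $\alpha_C(L)/L\to a_0$.

In particular, $\alpha_C(2)<0.5<\alpha_C(3)$, in agreement with the
simulations that those authors reported at $\alpha=0.5$. Their simulations of
the capacity used $N=500$ and $L\le10$, and the two proportion constants
differ by less than five percent. This may explain why the discrepancy was
not seen.

\section{Optimization of delay strengths and discussion}
We now ask which strengths give the largest capacity. We use the following
classical form of the Szeg\H{o}-Levinson recursion (Barndorff-Nielsen \&
Schou, 1973; Simon, 2005). For $\rho_1,\dots,\rho_L\in(-1,1)$, called
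reflection coefficients, put
\begin{equation}
Q_0=1,\qquad Q_n(\zeta)=Q_{n-1}(\zeta)-\rho_n\zeta^nQ_{n-1}(1/\zeta).
\label{eq:lev}
\end{equation}
The map $(\rho_n)\mapsto Q_L$ is a bijection onto the real polynomials of
degree at most $L$ that have constant term $1$ and no zero in $|\zeta|\le1$.
Moreover,
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|Q_L(e^{i\theta})|^2}
=\prod_{n=1}^L\frac1{1-\rho_n^2}.\label{eq:var}
\end{equation}

As functions of $y$, define
\begin{equation}
\lambda=-\ln(1-\gamma),\quad \rho=1-e^{-\lambda/L},\quad
V=(1-\rho^2)^{-L},\quad A^*_L=\frac{(M')^2}{V-1}.
\end{equation}

\begin{theorem}\label{th:opt}
For every $L$, the maximum of $\alpha_C$ over all real strengths is
\begin{equation}
\alpha_C^*(L)=\max_{y>0}A_L^*(y).
\end{equation}
It is attained by the positive strengths given by $1-\gamma C=Q_L$, where
$\rho_1=\dots=\rho_L=\rho$ in eqn (\ref{eq:lev}) and $\gamma,\rho$ are
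evaluated at a maximizer of $A_L^*$. Moreover,
\begin{equation}
\lim_{L\to\infty}\frac{\alpha_C^*(L)}{L}
=a_1=\max_{y>0}\left(\frac{M'(y)}{\lambda(y)}\right)^2\simeq0.1903 .
\end{equation}
\end{theorem}

\begin{proof}
{\it Upper bound.} Fix real strengths and a $y$ with $H(\gamma)<\infty$. Put
$Q=1-\gamma C$. The Taylor coefficients of $1/Q=1+\gamma C/Q$ have the finite
square sum $1+\gamma^2H(\gamma)$. Hence $Q$ has no zero in the closed unit
disc, and it has reflection coefficients $\rho_n$. Setting $\zeta=1$ in eqn
(\ref{eq:lev}) gives $\prod_n(1-\rho_n)=Q(1)=1-\gamma$. So $1-\rho$ is the
geometric mean of the numbers $1-\rho_n$. Two applications of the inequality
of arithmetic and geometric means give
\[
\prod_n(1+\rho_n)\le\Bigl(2-\frac1L\sum_n(1-\rho_n)\Bigr)^L\le(1+\rho)^L .
\]
By eqn (\ref{eq:var}), $1+\gamma^2H(\gamma)\ge V$, with equality when all
$\rho_n=\rho$. Since $M\gamma/y=M'$, this says that $A(y)\le A_L^*(y)$.
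Lemma~\ref{lem:mono}(i) gives $\alpha_C\le\sup A^*_L$.

{\it Location of the maximum.} Let $\chi=\gamma\,d\ln(V-1)/d\gamma$. We have
\[
\frac{d\ln V}{d\gamma}=\frac{2\rho}{(1+\rho)(1-\gamma)},\qquad
1-\frac1V\le L\rho^2 .
\]
Also $\lambda/L=-\ln(1-\rho)\ge2\rho/(2-\rho)$, and hence
$L\rho(1+\rho)\le9\lambda/8$. Wherever $\lambda\ge1$, it follows that
\[
\chi\ge\frac{2\gamma}{(1-\gamma)L\rho(1+\rho)}
\ge\frac{16}{9}\,\frac{e^\lambda-1}{\lambda}\ge\frac{16}{9}(e-1)>3 .
\]
There, by eqn (\ref{eq:facts}),
\[
y\frac{d\ln A_L^*}{dy}=-2y^2+\chi\,(y^2-1+\gamma)
\ge y^2\Bigl(\frac{2\chi}{3}-2\Bigr)>0 .
\]
The set $\{\lambda\ge1\}$ is an initial interval of values of $y$. Also
$V-1\ge L\rho^2\ge\gamma^2/L$, so $A_L^*\le L/y^2$. Thus $A_L^*$ has a
maximum, and $\lambda<1$ at every maximizer. At such a point
$y^2\ge3(1-\gamma)>3/e>1$ and $L\rho\le\lambda<1$.

{\it Attainment.} Take all $\rho_n=\rho$ at a maximizer, and write
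$Q_n=1-\sum_{j=1}^n\phi_{n,j}\zeta^j$. Eqn (\ref{eq:lev}) becomes
\begin{equation}
\phi_{n,n}=\rho,\qquad
\phi_{n,j}=\phi_{n-1,j}-\rho\,\phi_{n-1,n-j}\quad(1\le j<n).\label{eq:phi}
\end{equation}
Since $L\rho<1$, induction gives
$0<\rho\,(1-(n-j)\rho)\le\phi_{n,j}\le\rho$ for $n\le L$. The strengths
$c_l=\phi_{L,l+1}/\gamma$ are therefore positive, and they sum to
$(1-Q_L(1))/\gamma=1$. For these strengths $A=A_L^*$ at the maximizer, which
lies in $y>1$. Lemma~\ref{lem:mono}(ii) shows that the overlap converges to
a positive limit for every $\alpha\le\max A_L^*$.

{\it Large $L$.} We have $L(V-1)/\lambda^2\to1$ for each $\lambda>0$,
uniformly in $0<\lambda\le1$. All maximizers lie in this range, and the limit
follows. The constant is evaluated in Appendix~B.
\end{proof}

Consequently, no real strengths give the capacity $0.195L$ when $L$ is large.
The optimal strengths favor the longest delay over the shortest. Indeed, eqn
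(\ref{eq:phi}) gives $c_0/c_{L-1}=1-(L-1)\rho$, which tends to
$1-\lambda\simeq0.48$.

The gain over equal strengths is about two percent. A much larger gain is
possible if the cost is the number of synapses and not the length of delay.
Let $D=\{l:c_l\ne0\}$ have $K$ elements, so that each neuron has $KN$
synapses. The set $D$ is a Sidon set if the differences of its ordered pairs
of distinct elements are all different. Such sets exist with
$L={\cal O}(K^2)$ (Erd\H{o}s \& Tur\'an, 1941).

\begin{theorem}\label{th:sparse}
If all $c_l\ge0$, then $\alpha_C\le2K/\pi$. If $D$ is a Sidon set and
$c_l=1/K$ on $D$, then $\alpha_C/K\to2/\pi$ as $K\to\infty$, uniformly in
$D$.
\end{theorem}

\begin{proof}
The bound follows from Lemma~\ref{lem:mono}(i), because
$H\ge\sum c_l^2\ge1/K$ and $M(y)^2/y^2\le2/\pi$.

Now let $\alpha=\beta K$ with a fixed $\beta<2/\pi$. The function $M(y)/y$
decreases from $\sqrt{2/\pi}$ to $0$, with negative derivative. At the point
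where it equals $\sqrt\beta$ we have $M'<\sqrt\beta$. So a slightly smaller
point $y_*$ satisfies
\[
M(y_*)/y_*>\sqrt\beta,\qquad U_*:=M'(y_*)/\sqrt\beta<1 .
\]
On the unit circle, $|C|^2$ has mean $1/K$. By the Sidon property, $|C|^4$
has mean at most $2/K^2$. So $|C|^3$ has mean at most $\sqrt2K^{-3/2}$. Since
$H(U)$ is the mean of $|C|^2|1-UC|^{-2}$, we obtain for $0\le U\le U_*$
\[
\alpha H(0)=\beta,\qquad
0\le\alpha H'(U)\le\epsilon:=2\sqrt2\,\beta\,(1-U_*)^{-3}K^{-1/2}.
\]

Each $h_{t,j}$ is a polynomial in the $U_r$ with nonnegative coefficients,
and $\sigma_t^2\ge\beta$. Suppose that $y_r\ge y_*$ for all $r<t$. Then
$U_r\le U_*$ for $r\le t$, so $\sigma_t^2\le\beta+\epsilon$. For large $K$
this gives $y_t\ge M(y_*)/\sqrt{\beta+\epsilon}\ge y_*$. By induction, all
$y_t$ lie in $[y_*,\beta^{-1/2}]$.

It remains to prove convergence. Denote upper and lower limits by bars, and
their difference by $\Delta$. Dominated convergence gives
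$\alpha H(\underline U)\le\underline\sigma^2\le\bar\sigma^2\le\alpha H(\bar U)$.
Hence $\Delta\sigma\le\epsilon\,\Delta U/(2\sqrt\beta)$. Eqns (\ref{eq:sig})
and (\ref{eq:m}) give $M(\bar y)/\bar y\ge\underline\sigma$ and
$M(\underline y)/\underline y\le\bar\sigma$. Hence
$\Delta y={\cal O}(\Delta\sigma)$ and
$\Delta U={\cal O}(\Delta y+\Delta\sigma)$, with constants depending only on
$\beta$. Thus $\Delta\sigma={\cal O}(K^{-1/2})\Delta\sigma$. For large $K$
this forces $\Delta\sigma=\Delta y=0$, and $m_t$ has a positive limit.
\end{proof}

At the same number of synapses, Sidon delays therefore store asymptotically
about $3.4$ times as many patterns as consecutive delays of equal strength.
The value $2/\pi$ is that of the extremely diluted network (Derrida et al.,
1987). Miyoshi and Okada (2004) predicted it for delayed networks with
randomly pruned synapses, and predicted a diverging value for pruning that
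depends on the learned weights. In Theorem~\ref{th:sparse}, every delay step
in use stays fully connected.

\section{Conclusions}
We proved the macrodynamical equations of the delayed network with
correlation learning and showed that the Yanai-Kim theory is an approximation
when $L\ge2$. For equal strengths the capacity is given by eqn
(\ref{eq:cap}), with proportion constant $0.1865$ in place of $0.195$. The
best strengths have equal reflection coefficients and give the constant
$0.1903$. Sparse delays give $2/\pi$ per delay step in use.

Two questions are not settled here. Theorem~\ref{th:dyn} does not cover times
that grow with $N$. Above the capacity, we have shown that the overlap has no
positive limit, but not that it tends to zero.

\section*{Appendix A. Proof of the macrodynamical equations}
The proof combines Gaussian conditioning (Bolthausen, 2014; Bayati \&
Montanari, 2011) with polynomial approximation and a comparison of moments
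(Bayati et al., 2015). Lovig et al.\ (2025) develop this strategy for general
non-separable iterations. We give a direct argument for the present model.

Fix a final time $T$. For vectors in $\mathbb R^N$ or $\mathbb R^P$, write
$\langle v,v'\rangle=v\tr v'/N$ and $|v|=\langle v,v\rangle^{1/2}$. Let $\Xi$
be the $N\times P$ pattern matrix, and let $S$ be the cyclic shift
$S\mathbf e_\mu=\mathbf e_{\mu+1}$. Then
\begin{equation}
u^t=\frac1N\sum_lc_l\,\Xi S^{l+1}\Xi\tr x^{t-l}.\label{eq:umat}
\end{equation}
Let $I=\{1-L,\dots,T\}$. Let $\omega_i$ consist of the $\xi_i^\mu$ with
$\mu\in I$ and the preset states of neuron $i$. The $\omega_i$ are bounded,
independent and identically distributed. Form a matrix $B$ from
$\Xi/\sqrt N$ by replacing the columns in $I$ with independent copies. Then
$B$ is independent of $\omega$.

\subsection*{A.1 An auxiliary iteration}
Put $\tilde x^t=x^t$ for $t\le0$, and define
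\begin{equation}
n^t=B\tr\tilde x^t,\quad w^t=\sum_lc_lS^{l+1}n^{t-l},\quad z^t=Bw^t,\quad
\tilde x^{t+1}=F_t(s_t\xi^{t+1}+z^t).\label{eq:aux}
\end{equation}
The first formula applies for $t>-L$ and the others for $0\le t<T$. Here
$s_t$ is the number in eqn (\ref{eq:sig}), and $F_t$ is an odd polynomial
applied to each component.

We choose the $F_t$ together with some scalars. For $t\le0$, put $q_t=1$,
$\tilde U_t=0$ and $\tilde m_t=m_t$. Define $\tilde h_{t,j}$ by eqn
(\ref{eq:h}) with $\tilde U$ in place of $U$, and put
$\tilde\sigma_t^2=\alpha\sum_j\tilde h_{t,j}^2q_{t-j}$. Let $G$ be standard
normal and $0<\delta<1$. Choose $F_t$ so that
\begin{equation}
\E\bigl[(F_t-\sgn)^2(s_t+\tilde\sigma_tG)\bigr]\le\delta^2.\label{eq:approx}
\end{equation}
This is possible because polynomials are dense in $L^2$ of the symmetric
Gaussian mixture with centers $\pm s_t$, and we may take the odd part. With
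$X_t=F_t(s_t+\tilde\sigma_tG)$, put
\[
\tilde m_{t+1}=\E X_t,\qquad q_{t+1}=\E X_t^2,\qquad
\tilde U_{t+1}=\E[GX_t]/\tilde\sigma_t .
\]
All $q_t$ and $\tilde\sigma_t$ are positive. Since $\E[G\sgn(y+G)]=M'(y)$,
induction on $t$ gives
\begin{equation}
(\tilde m_t,\tilde U_t,\tilde\sigma_t,q_t)\to(m_t,U_t,\sigma_t,1)
\quad\mbox{as }\delta\to0.\label{eq:delta}
\end{equation}

\begin{lemma}\label{lem:aux}
For every polynomial $\varphi$, the average
$O=N^{-1}\sum_i\varphi(\omega_i,z_i^0,\dots,z_i^{T-1})$ converges in
probability to
$\E\varphi(\omega_1,\tilde\sigma_0G_0,\dots,\tilde\sigma_{T-1}G_{T-1})$.
Here the $G_t$ are standard normal and independent of each other and of
$\omega_1$.
\end{lemma}

\subsection*{A.2 Proof of Lemma~\ref{lem:aux} for a Gaussian matrix}
First suppose that $B$ has independent $N(0,1/N)$ entries. Write
$v\approx v'$ if $N^{-1}\sum_i|v_i-v_i'|^p\to0$ in probability for every
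$p\ge1$. We show that
\begin{equation}
n^t\approx\sqrt{q_t}\,f^t+\tilde U_tw^{t-1},\qquad
z^t\approx\tilde\sigma_tG^t,\label{eq:claim}
\end{equation}
where $f^t\in\mathbb R^P$ and $G^t\in\mathbb R^N$ are standard Gaussian
vectors, independent of each other and of $\omega$. The lemma then follows
from H\"older's inequality and the law of large numbers.

Reveal the products in the order $n^{1-L},\dots,n^0,z^0,n^1,z^1,\dots$. At
any stage the revealed products have the form $B\tr X=Y$ and $BW=Z$. The
columns of $X,Y,W,Z$ are the corresponding $\tilde x^r,n^r,w^r,z^r$. Let
$\Pi_X$ and $\Pi_W$ be the orthogonal projections onto the column spaces.
Given $\omega$ and the revealed products, $\Pi_X^\perp B\Pi_W^\perp$ has the
same law as for an independent copy of $B$ (Bayati \& Montanari, 2011). The
next product is therefore one of
\begin{align}
Bw&=Z(W\tr W)^{-1}W\tr w+X(X\tr X)^{-1}Y\tr\Pi_W^\perp w
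+|\Pi_W^\perp w|\,\Pi_X^\perp G,\label{eq:c1}\\
B\tr x&=Y(X\tr X)^{-1}X\tr x+W(W\tr W)^{-1}Z\tr\Pi_X^\perp x
+|\Pi_X^\perp x|\,\Pi_W^\perp f,\label{eq:c2}
\end{align}
with a new independent standard Gaussian vector $G$ or $f$.

The induction below also shows that $X\tr X/N$ and $W\tr W/N$ tend to
positive diagonal matrices, and that all columns have empirical moments
bounded in probability. Consequently $\Pi_X^\perp G\approx G$ and
$\Pi_W^\perp f\approx f$. Likewise, a column multiplied by a coefficient that
tends to zero is $\approx0$.

For $t\le0$, the matrix $W$ is empty and
$\langle x^r,x^{r'}\rangle\to\delta_{r,r'}$. Eqn (\ref{eq:c2}) gives
$n^t\approx f^t$.

Now let $t\ge0$, and assume eqn (\ref{eq:claim}) up to $n^t$. Substitution in
eqn (\ref{eq:aux}) gives, for $0\le r\le t$,
\[
w^r\approx\sum_j\tilde h_{r,j}\sqrt{q_{r-j}}\,S^{j+1}f^{r-j}.
\]
Thus $f^k$ occurs in $w^r$ only with the shift $S^{r+1-k}$, and in $n^r$ only
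with the shift $S^{r-k}$. For fixed $a,b$ we have
$\langle S^af^k,S^bf^{k'}\rangle\to\alpha\,\delta_{a,b}\delta_{k,k'}$. Hence,
for $r\le t$,
\[
\langle w^r,w^t\rangle\to\tilde\sigma_t^2\delta_{r,t},\qquad
\langle n^r,w^t\rangle\to0 .
\]
The first two terms of eqn (\ref{eq:c1}) with $w=w^t$ are therefore
$\approx0$, and $z^t\approx\tilde\sigma_tG^t$.

It follows that
$\tilde x^{t+1}\approx F_t(s_t\xi^{t+1}+\tilde\sigma_tG^t)$. The components
of this vector are centered, because $F_t$ is odd. They are independent of
the preset states and of the earlier $\xi^{r+1}$ and $G^r$. Hence, for
$r\le t$,
\[
\langle\tilde x^r,\tilde x^{t+1}\rangle\to0,\qquad
|\tilde x^{t+1}|^2\to q_{t+1},\qquad
\langle z^r,\tilde x^{t+1}\rangle\to\delta_{r,t}\,\tilde\sigma_t^2\tilde U_{t+1}.
\]
Eqn (\ref{eq:c2}) now gives
$n^{t+1}\approx\tilde U_{t+1}w^t+\sqrt{q_{t+1}}f^{t+1}$, which completes the
induction.

\subsection*{A.3 Proof of Lemma~\ref{lem:aux} for a binary matrix}
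Let $b=\sqrt NB$ have either Gaussian or binary entries. By eqn
(\ref{eq:aux}),
\[
z_i^t=\frac1N\sum_{l,\mu,j}c_l\,b_{i,\mu+l+1}\,b_{j,\mu}\,\tilde x_j^{t-l}.
\]
Substituting repeatedly, we write $O^k$ as a finite linear combination, with
coefficients independent of $N$, of expressions
\[
N^{-k-R}\sum_{i(\cdot),\,\mu(\cdot)}\ \prod_v\varphi_v(\omega_{i(v)})
\prod_{e=(v,v')}b_{i(v),\,\mu(e)+d(e)}\;b_{i(v'),\,\mu(e)} .
\]
Each expression belongs to a forest with $k$ rooted trees and $R$ edges. The
$\varphi_v$ are fixed polynomials, and the $d(e)\in\{1,\dots,L\}$ are fixed.
The sum runs over all neuron labels $i(v)$ of the vertices and all pattern
labels $\mu(e)$ of the edges.

A labeling has zero expectation unless every entry of $b$ that occurs in it
occurs at least twice. So we may assume that the number $R'$ of distinct
entries is at most $R$. Group the pattern indices that occur into classes by
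linking $\mu(e)$ with $\mu(e)+d(e)$. Form a bipartite multigraph whose
vertices are these classes and the distinct neuron labels, with one edge for
each distinct entry. It has at most $k$ components, and hence at most $R'+k$
vertices. One member of a class determines the others up to a bounded number
of choices. There are thus ${\cal O}(N^{R'+k})$ labelings with $R'$ distinct
entries.

The labelings with $R'<R$ contribute ${\cal O}(1/N)$ to the expectation. If
$R'=R$, every entry occurs exactly twice, and the expectation is the same for
both laws of $b$. So $\E O^k$ is bounded, and its values for the two laws
differ by ${\cal O}(1/N)$.

In the Gaussian case $O$ converges in probability and $\E O^4$ is bounded, so
$O$ converges in mean square. The comparison for $k=1,2$ transfers this to the
binary case. This proves Lemma~\ref{lem:aux}.

The limiting law in the lemma is determined by its moments. The lemma
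therefore extends to functions $\varphi$ of polynomial growth that are
continuous almost everywhere for that law.

\subsection*{A.4 Comparison with the network}
With probability tending to one, the operator norms of $B$ and $\Xi/\sqrt N$
are at most a constant depending only on $\alpha$ (Vershynin, 2018, Theorem
4.4.5). In particular, $|n^t|$ and $|w^t|$ are bounded in probability. A
cyclic shift of the columns of $B$ preserves its law, leaves $\tilde x^t$
unchanged, and shifts $n^t$ and $w^t$. By this symmetry, each fixed component
$n^t_\mu$ or $w^t_\mu$ is also bounded in probability.

Write $o(1)$ for a vector whose norm $|\cdot|$ tends to zero in probability.
Lemma~\ref{lem:aux} gives
$\langle\xi^\mu,\tilde x^t\rangle\to\tilde m_t\delta_{\mu,t}$ for $\mu\in I$.
Since $B$ and $\Xi/\sqrt N$ differ only in the columns in $I$,
\[
\frac{\Xi\tr\tilde x^t}{\sqrt N}=n^t+\sqrt N\,\tilde m_t\mathbf e_t+o(1),
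\qquad \frac{\Xi w^t}{\sqrt N}=z^t+o(1).
\]
With $\tilde s_t=\sum_lc_l\tilde m_{t-l}$, we obtain
\begin{equation}
\frac1N\sum_lc_l\,\Xi S^{l+1}\Xi\tr\tilde x^{t-l}
=\tilde s_t\xi^{t+1}+z^t+o(1).\label{eq:field}
\end{equation}

Call a quantity negligible if it tends to zero in probability when first
$N\to\infty$ and then $\delta\to0$. Assume that $|x^r-\tilde x^r|$ is
negligible for $r\le t$, as it is for $t=0$. Put
$\tilde u^t=s_t\xi^{t+1}+z^t$. By eqns (\ref{eq:umat}), (\ref{eq:delta}),
(\ref{eq:field}) and the operator norm bound, $|u^t-\tilde u^t|$ is
negligible. For every $\theta>0$,
\[
\frac14\,|x^{t+1}-\sgn(\tilde u^t)|^2
\le\frac{|u^t-\tilde u^t|^2}{\theta^2}
+\frac1N\#\{i:|\tilde u_i^t|\le\theta\}.
\]
By Lemma~\ref{lem:aux}, the last term has a limit of at most
$\theta/\tilde\sigma_t$. As $\theta$ is arbitrary, the left side is
negligible. By Lemma~\ref{lem:aux} and eqn (\ref{eq:approx}),
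$|\sgn(\tilde u^t)-\tilde x^{t+1}|$ has a limit of at most $\delta$. Hence
$|x^{t+1}-\tilde x^{t+1}|$ is negligible, and the induction is complete.

Thus $m_t^t-m_t=\langle\xi^t,x^t\rangle-m_t$ is negligible for $t\le T$. It
does not depend on $\delta$, so it tends to zero in probability. This proves
Theorem~\ref{th:dyn}.

\section*{Appendix B. Evaluation of the proportion constants}
Let $f_0=M(M-g)/y^2$ and $f_1=(M'/\lambda)^2$. We show that each has at most
one stationary point. By eqn (\ref{eq:facts}),
\[
y\frac{d\ln f_0}{dy}
=\left(\int_0^1x^2e^{y^2(1-x^2)/2}dx\right)^{-1}+\gamma-2 ,
\]
which is strictly decreasing. Similarly,
\[
y\frac{d\ln f_1}{dy}
=2\,\frac{\gamma-(1-\gamma)\lambda}{(1-\gamma)\lambda}\,(y^2-\psi),\qquad
\psi=\frac{\gamma(1-\gamma)}{\gamma-(1-\gamma)\lambda}.
\]
Since $\gamma-(1-\gamma)\lambda=\sum_{n\ge2}\gamma^n/(n(n-1))$, the prefactor
is positive and $-\gamma\,d\ln\psi/d\gamma>1/(1-\gamma)$. At a point where
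$\psi=y^2$, eqn (\ref{eq:facts}) gives
\[
y\frac{d\psi}{dy}>y^2\,\frac{y^2-1+\gamma}{1-\gamma}\ge2y^2 .
\]
So $y^2-\psi$ has negative derivative at each of its zeros, and it has at
most one zero.

Tabulated values of the normal distribution give the following.
\begin{center}
\begin{tabular}{ccccccc}
\hline
$f$ & $y$ & $M$ & $M'$ & $\gamma$ & $f(y)$ & $y\,d\ln f/dy$\\
\hline
$f_0$ & 1.65 & 0.901057 & 0.204530 & 0.37453 & 0.18653 & $+0.005$\\
$f_0$ & 1.66 & 0.903086 & 0.201173 & 0.36978 & 0.18652 & $-0.013$\\
$f_1$ & 1.59 & 0.888165 & 0.225408 & 0.40353 & 0.19029 & $+0.002$\\
$f_1$ & 1.60 & 0.890401 & 0.221842 & 0.39864 & 0.19029 & $-0.014$\\
\hline
\end{tabular}
\end{center}
The maximizers therefore lie in $[1.65,1.66]$ and $[1.59,1.60]$. On the first
interval the last column is at most $0.005$, by monotonicity. On the second
it is at most $0.03$, because the prefactor is below $0.62$ and $\psi>2.52$.
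Hence $0.1865<a_0<0.1866$ and $0.1902<a_1<0.1904$.

\section*{References}
\begin{description}
\item Aguilera, M., \& De Martino, D. (2026). Storing infinite dynamical
attractors in nonreciprocal associative neural networks. arXiv:2609.07341.

\item Amari, S. (1988). Statistical neurodynamics of various versions of
correlation associative memory. {\em Proceedings of IEEE International
Conference on Neural Networks, 1}, 633--640.

\item Amari, S., \& Maginu, K. (1988). Statistical neurodynamics of
associative memory. {\em Neural Networks, 1}, 63--73.

\item Amit, D.J., Gutfreund, H., \& Sompolinsky, H. (1985). Storing infinite
numbers of patterns in a spin-glass model of neural networks. {\em Physical
Review Letters, 55}, 1530--1533.

\item Barndorff-Nielsen, O., \& Schou, G. (1973). On the parametrization of
autoregressive models by partial autocorrelations. {\em Journal of
Multivariate Analysis, 3}, 408--419.

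\item Bayati, M., Lelarge, M., \& Montanari, A. (2015). Universality in
polytope phase transitions and message passing algorithms. {\em Annals of
Applied Probability, 25}, 753--822.

\item Bayati, M., \& Montanari, A. (2011). The dynamics of message passing on
dense graphs, with applications to compressed sensing. {\em IEEE Transactions
on Information Theory, 57}, 764--785.

\item Bolthausen, E. (2014). An iterative construction of solutions of the
TAP equations for the Sherrington-Kirkpatrick model. {\em Communications in
Mathematical Physics, 325}, 333--366.

\item Derrida, B., Gardner, E., \& Zippelius, A. (1987). An exactly solvable
asymmetric neural network model. {\em Europhysics Letters, 4}, 167--173.

\item D\"uring, A., Coolen, A.C.C., \& Sherrington, D. (1998). Phase diagram
and storage capacity of sequence processing neural networks. {\em Journal of
Physics A, 31}, 8607--8621.

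\item Erd\H{o}s, P., \& Tur\'an, P. (1941). On a problem of Sidon in additive
number theory, and on some related problems. {\em Journal of the London
Mathematical Society, 16}, 212--215.

\item Fukushima, K. (1973). A model of associative memory in the brain.
{\em Kybernetik, 12}, 58--63.

\item Herz, A.V.M., Li, Z., \& van Hemmen, J.L. (1991). Statistical mechanics
of temporal association in neural networks with transmission delays.
{\em Physical Review Letters, 66}, 1370--1373.

\item Hopfield, J.J. (1982). Neural networks and physical systems with
emergent collective computational abilities. {\em Proceedings of the National
Academy of Sciences, 79}, 2554--2558.

\item Kawamura, M., \& Okada, M. (2002). Transient dynamics for sequence
processing neural networks. {\em Journal of Physics A, 35}, 253--266.

\item Lovig, M., Wang, T., \& Fan, Z. (2025). On universality of
non-separable approximate message passing algorithms. arXiv:2506.23010.

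\item Mishima, M., Sakata, A., \& Mimura, K. (2026). Sequential retrieval in
dense associative memory: asymptotic dynamics and storage capacity.
arXiv:2609.13987.

\item Miyoshi, S., \& Okada, M. (2004). Storage capacity diverges with
synaptic efficiency in an associative memory model with synaptic delay and
pruning. {\em IEEE Transactions on Neural Networks, 15}, 1215--1227.
arXiv:cond-mat/0305517.

\item Miyoshi, S., Yanai, H.-F., \& Okada, M. (2002). Associative memory by
recurrent neural networks with delay elements. arXiv:cond-mat/0209258.

\item Simon, B. (2005). {\em Orthogonal Polynomials on the Unit Circle,
Part 1}. American Mathematical Society.

\item Vershynin, R. (2018). {\em High-Dimensional Probability}. Cambridge
University Press.

\item Yanai, H.-F., \& Kim, E.S. (1993). Dynamics of neural nets with
delay-synapses. {\em IEICE Technical Report}, NC92-116, 167--174. In Japanese.
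\end{description}

\end{document}
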